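\documentclass[a4paper,11pt]{amsart}

\usepackage[top=2.5cm, bottom=2.5cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[mathscr]{euscript}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\vr}{{\bm\rho}}
\newcommand{\vo}{{\bm\omega}}
\newcommand{\ve}{{\bm\eta}}
\newcommand{\vz}{{\bm\zeta}}
\newcommand{\vc}{{\bm\chi}}
\newcommand{\vp}{{\bm\psi}}
\newcommand{\Scp}[2]{\langle #1 | #2 \rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{lemma}{Lemma}
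\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newenvironment{finite}
{\medskip\begin{mdframed}\footnotesize}
{\end{mdframed}\medskip}

\begin{document}

\title[Data processing from a single resolvent inequality]{Data processing for Araki--Masuda divergences\\ from a single resolvent inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the data-processing inequality of Berta, Scholz and Tomamichel [Ann.\ Henri Poincar\'e 19:1843 (2018)] for sandwiched R\'enyi divergences on arbitrary von Neumann algebras, including its formulation for Araki--Masuda $L_p$-norms of vectors. These norms are defined by optimizing over an auxiliary vector. We pull every auxiliary vector at the output of a channel back to the input by maximizing an overlap, as in Uhlmann's theorem. This yields one inequality between resolvents of spatial derivatives, and all orders $\alpha\in[\frac12,1)\cup(1,\infty]$ follow from it. The proof uses no complex interpolation, $L_p$-duality, operator Jensen inequality or approximation of states, and it establishes independence of the representation along the way.
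\end{abstract}

\maketitle

\section{Introduction}

A measure of distinguishability should not increase when both of its arguments pass through the same channel. For matrices, this data-processing inequality often has a proof of a few lines. For von Neumann algebras, which are needed to describe quantum fields, the same few lines tend to come with a long list of preparations: inverses are unbounded, states need not be faithful, and there may be no trace. It is natural to ask how much of this preparation is necessary.

We consider this question for the sandwiched R\'enyi divergences~\cite{MDS,WWY}, whose data-processing inequality was proved for matrices by Frank and Lieb~\cite{FL} and, for $\alpha>1$, by Beigi~\cite{Bei}. Berta, Scholz and Tomamichel~\cite{BST} defined these divergences on von Neumann algebras by means of the $L_p$-norms of Araki and Masuda~\cite{AM}, with $p=2\alpha$. Their main theorem~\cite[Thm.~14]{BST} is the data-processing inequality for all $\alpha\in[\frac12,1)\cup(1,\infty]$. For $p>2$ they deduce it from a Riesz--Thorin theorem, which rests on the polar decomposition in the Araki--Masuda spaces. For $p<2$ they add the duality theorem for these spaces. A separate argument, based on Jensen's inequality for unbounded operators, shows that the norms do not depend on the representation. Jen\v{c}ov\'a~\cite{Jen1,Jen2} extended the inequality to positive maps, using the $L_p$-spaces of Haagerup and Kosaki and, for $\alpha<1$, a variational formula of Hiai~\cite{Hiai}.

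A more elementary line of argument adapts Petz' proof for quasi-entropies~\cite{Petz85,Petz86}, which compares two relative modular operators through a contraction. Wilde~\cite{Wilde} observed that this method also covers the sandwiched divergences of matrices, provided that the auxiliary state in their variational expression is transported with the Petz recovery map (see also Lashkari~\cite{Las} and Li~\cite{Li}). Gao and Wilde~\cite[Sec.~5]{GW} carried the method over to von Neumann algebras, and theirs is the work closest to ours. They proceed in stages. States satisfying a support condition come first, and independence of the representation is proved separately along the lines of~\cite{BST}. The core case is restriction to a subalgebra, from which general channels are reached by dilation. A basic obstacle on this route is that the formula for the transported state contains the inverse of the output state, so that in infinite dimensions it applies directly only to a dense set of auxiliary vectors.

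Here we remove this obstacle by replacing the formula with a compactness argument, which transports \emph{every} auxiliary vector exactly. With that in hand the separate stages become unnecessary. A single statement, Proposition~\ref{prop:resolvent}, treats any channel, any supports and any pair of representations, and both ranges of $p$ follow from it by integration. Beyond the basic facts about representations and spatial derivatives recalled in Section~\ref{sec:setup}, we use only Stinespring's theorem, weak compactness of the unit ball and the spectral theorem. From~\cite{AM,BST} we take the definitions and nothing else.

Several ingredients are borrowed. The contraction and the passage from resolvents to powers are Petz', and the comparison of quadratic forms goes back to Uhlmann~\cite{Uhl77} (see also Kosaki~\cite{Kos}). The idea of transporting the auxiliary state is Wilde's. Lemma~\ref{lem:polar}, which we prove directly, is a variant of Sakai's polar decomposition of normal functionals~\cite{Sakai} and a relative of Uhlmann's theorem~\cite{Uhl76} and of the BT theorem of Murray and von Neumann. Our contribution is to use it for the transport, and the short proof that results.

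\subsubsection*{Outline}
Section~\ref{sec:setup} fixes notation and recalls the spatial derivative. Section~\ref{sec:norms} contains the resolvent inequality and its consequence for the Araki--Masuda norms. In Section~\ref{sec:div} we read off the data-processing inequality, and Section~\ref{sec:scope} comments on the scope of the method.

\section{Algebraic setup}\label{sec:setup}

\subsection{Notation}

We largely follow the conventions of~\cite{BST}. Framed boxes illustrate the matrix case and play no role in the proofs.

Let $\cM$ be a $W^*$-algebra. We write $\cP(\cM)$ for its normal positive functionals and $\cS(\cM)$ for its normal states. The support projection of $\sigma\in\cP(\cM)$ is $P_\sigma$, and $\rho\ll\sigma$ means $\rho(1-P_\sigma)=0$. Inner products are linear in the second argument, $[\,\cdot\,]$ denotes the closed linear span, and ``weak'' refers to the weak operator topology.

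Representations $\pi:\cM\to\cB(\cH)$ are normal and unital, with $\cH\neq\{0\}$, but need not be faithful. We abbreviate $\pi(x)\ve$ to $x\ve$. A vector $\vr\in\cH$ \emph{implements} the functional $\rho(x)=\Scp{\vr}{x\vr}$. The image $\pi(\cM)$ is a von Neumann algebra, and $\pi$ maps a direct summand of $\cM$ isomorphically onto it. Lifting to that summand, we see that for $X\in\pi(\cM)$ and positive $b\in\cM$,
\begin{align}\label{eq:lift}
X^\dagger X\le\pi(b)\quad\Longrightarrow\quad X=\pi(x)\ \text{ for some $x\in\cM$ with }\ x^\dagger x\le b .
\end{align}

A \emph{channel} is a normal unital completely positive map $\cE:\cN\to\cM$ between $W^*$-algebras. It acts on functionals by $\cE_*(\rho)=\rho\circ\cE$. Given $\pi$ as above, Stinespring's theorem~\cite{Sti} provides a \emph{dilation} $(\cL,\tilde\pi,T)$, that is, a representation $\tilde\pi$ of $\cN$ on a Hilbert space $\cL$ and an isometry $T:\cH\to\cL$ with
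\begin{align}
T^\dagger\tilde\pi(a)T=\pi(\cE(a)),\qquad a\in\cN .
\end{align}

\subsection{The spatial derivative and its resolvent}

We recall Connes' construction (see~\cite{Connes} and~\cite[Ch.~4]{OP}). For $\sigma\in\cP(\cM)$, let $\cH_\sigma^*$ be the space of vectors $\ve\in\cH$ for which there is a constant $c$ with $\|x\ve\|^2\le c\,\sigma(x^\dagger x)$ for all $x\in\cM$. Its closure is $\cH_\sigma=P_\sigma\cH$. Each $\ve\in\cH_\sigma^*$ defines a bounded operator $R^\sigma(\ve):x\bm\sigma\mapsto x\ve$ from the GNS space of $\sigma$, with cyclic vector $\bm\sigma$, to $\cH$. For $\vo\in\cH$ consider the quadratic form on $\cH^*_\sigma$ given by
\begin{align}\label{eq:form}
q_{\vo,\sigma}(\ve):=\|R^\sigma(\ve)^\dagger\vo\|^2
=\sup\big\{|\Scp{\vo}{x\ve}|^2 \,:\, x\in\cM,\ \sigma(x^\dagger x)\le1\big\}.
\end{align}
It is lower semicontinuous and hence closable. The \emph{spatial derivative} $\Delta(\vo/\sigma)$ is the positive self-adjoint operator on $\cH_\sigma$ associated with its closure. In particular, $\cH_\sigma^*$ is a core for $\Delta(\vo/\sigma)^{1/2}$.

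It is convenient to give $\Delta(\vo/\sigma)$ the value $\infty$ on $\cH_\sigma^\perp$. For $\vr\in\cH$ we therefore let $\mu_{\vr,\vo,\sigma}$ be the measure on $[0,\infty]$ that consists of the spectral measure of $\Delta(\vo/\sigma)$ in the vector $P_\sigma\vr$ and an atom of weight $\|(1-P_\sigma)\vr\|^2$ at $\infty$. Its total mass is $\|\vr\|^2$.

\begin{lemma}\label{lem:resolvent}
Let $\mu=\mu_{\vr,\vo,\sigma}$. For every $t>0$ we have
\begin{align}\label{eq:variational}
\int\frac{\mathrm{d}\mu(\lambda)}{t+\lambda}
=\sup_{\ve\in\cH_\sigma^*}\Big\{2\re\Scp{\vr}{\ve}-t\|\ve\|^2-q_{\vo,\sigma}(\ve)\Big\}.
\end{align}
Moreover, if $\vr\in[\cM\vo]$ then $\mu(\{0\})=0$.
\end{lemma}

\begin{proof}
With $A=(t+\Delta(\vo/\sigma))^{1/2}$, the expression in braces equals
\[
\|A^{-1}P_\sigma\vr\|^2-\|A\ve-A^{-1}P_\sigma\vr\|^2 .
\]
The first term is the left side of~\eqref{eq:variational}. The second has infimum zero, because $\cH_\sigma^*$ is a core and so $A\cH^*_\sigma$ is dense in $\cH_\sigma$. Next, any $\ve\in\ker\Delta(\vo/\sigma)$ is a limit of vectors $\ve_n\in\cH_\sigma^*$ with $q_{\vo,\sigma}(\ve_n)\to0$. Since $|\Scp{x^\dagger\vo}{\ve_n}|^2\le\sigma(x^\dagger x)\,q_{\vo,\sigma}(\ve_n)$, the kernel is orthogonal to $\cM\vo$, which gives the last claim.
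\end{proof}

\begin{finite}
Let the $n\times n$ matrices act on themselves by left multiplication, with the Hilbert--Schmidt inner product. A state $\rho$ with density matrix $D_\rho$ is implemented by $\vr=D_\rho^{1/2}$. For faithful $\sigma$ one finds $\Delta(\vo/\sigma)\ve=D_\sigma^{-1}\,\ve\,\vo^\dagger\vo$.
\end{finite}

\section{Araki--Masuda $L_p$-norms}\label{sec:norms}

\subsection{Definition}

We use the norms in the form given in~\cite[Def.~2]{BST}. Powers of the spatial derivative are taken on its support, and $\|A\vr\|=\infty$ if $\vr$ is not in the domain of $A$.

\begin{definition}
Let $\sigma\in\cP(\cM)$ and $\vr\in\cH$. For $2\le p\le\infty$, put $\|\vr\|_{p,\sigma}=\infty$ unless $\rho\ll\sigma$, in which case
\begin{align}\label{eq:sup}
\|\vr\|_{p,\sigma}:=\sup\Big\{\big\|\Delta(\vo/\sigma)^{\frac12-\frac1p}\vr\big\| \,:\, \|\vo\|=1\Big\}.
\end{align}
For $1\le p<2$, put
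\begin{align}\label{eq:inf}
\|\vr\|_{p,\sigma}:=\inf\Big\{\big\|\Delta(\vo/\sigma)^{\frac12-\frac1p}\vr\big\| \,:\, \|\vo\|=1,\ \vr\in[\cM\vo]\Big\}.
\end{align}
\end{definition}

In~\cite{BST} the constraint in~\eqref{eq:inf} is written as $\omega'\gg\rho'$, in terms of the vector functionals on the commutant. This is the same condition, since the support of $\omega'$ is the projection onto $[\cM\vo]$.

At $p=2$ both formulas make sense, and they give $\|\vr\|$ if $\rho\ll\sigma$. Otherwise the first gives $\infty$ and the second $\|P_\sigma\vr\|$. Statements about the range $[2,\infty]$ will refer to the first value, and statements about $[1,2]$ to the second.\footnote{This reading is also needed in~\cite[Thm.~14]{BST}. With the value $\infty$, the inequality asserted there for $1\le p\le2$ would fail at $p=2$ for $\cN=\mathbb{C}$, $\sigma\neq0$ and $\rho\not\ll\sigma$. The divergences do not involve $p=2$.}

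For $p\ne2$ the norms are extremal moments. With $s=1-\frac2p$ we have
\begin{align}\label{eq:moments}
\|\vr\|_{p,\sigma}^2=
\begin{cases}
\displaystyle\ \sup_{\|\vo\|=1}\ \int\lambda^{s}\dd\mu_{\vr,\vo,\sigma}(\lambda), & 0<s\le1,\\[3ex]
\displaystyle\ \inf_{\|\vo\|=1,\ \vr\in[\cM\vo]}\ \int\lambda^{s}\dd\mu_{\vr,\vo,\sigma}(\lambda), & -1\le s<0,
\end{cases}
\end{align}
where $\lambda^s$ is extended continuously to a map from $[0,\infty]$ to $[0,\infty]$. In the first line, the atom at $\infty$ reproduces the clause on $\rho\ll\sigma$. In the second line that atom contributes nothing, and by Lemma~\ref{lem:resolvent} there is no atom at $0$.

\subsection{A resolvent inequality}

The auxiliary vector at the input of the channel will be supplied by the following factorization.

\begin{lemma}\label{lem:polar}
Let $\cX\subset\cB(\cH,\cL)$ be a weakly closed subspace with $\cX\cX^\dagger\cX\subset\cX$, and let $\vr\in\cH$. Then every $\vp\in[\cX\vr]$ with $\|\vp\|\le1$ can be written as $\vp=W\vo$, with a contraction $W\in\cX$ and a unit vector $\vo\in\cH$.
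\end{lemma}

\begin{proof}
The unit ball of $\cX$ is weakly compact. Choose $W$ in it that maximizes $\re\Scp{\vp}{W\vr}$, and call the maximum $m$. For a contraction $Z\in\cX$, consider the contractions
\[
Y=(1-WW^\dagger)Z\in\cX,\qquad A=W^\dagger Z,\qquad B=1-W^\dagger W\ge0 .
\]
Since $W^\dagger Y=BA$, we have for real $\varepsilon$
\[
1-(W+\varepsilon Y)^\dagger(W+\varepsilon Y)
=(1-\varepsilon A)^\dagger B(1-\varepsilon A)-\varepsilon^2(A^\dagger BA+Y^\dagger Y)\ge-2\varepsilon^2 .
\]
Thus $\|W+\varepsilon Y\|\le1+\varepsilon^2$, and maximality gives $m+\varepsilon\re\Scp{\vp}{Y\vr}\le(1+\varepsilon^2)m$. As $\varepsilon$ can be small and of either sign,
\[
\re\Scp{(1-WW^\dagger)\vp}{Z\vr}=\re\Scp{\vp}{Y\vr}=0 .
\]
By linearity and continuity we may replace $Z\vr$ by $\vp$ on the left. Because $1-WW^\dagger\ge0$, this forces $\vp=WW^\dagger\vp$. Finally, write $W^\dagger\vp=c\,\vo$ with $\|\vo\|=1$ and $0\le c\le1$, and replace $W$ by $cW$.
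\end{proof}

For the rest of this section, $\cE:\cN\to\cM$ is a channel, $\rho,\sigma\in\cP(\cM)$, and $\tau=\cE_*(\sigma)$. We fix arbitrary representations of $\cM$ on $\cH$ and of $\cN$ on $\cK$, with vectors $\vr\in\cH$ implementing $\rho$ and $\vz\in\cK$ implementing $\cE_*(\rho)$.

\begin{proposition}\label{prop:resolvent}
For every unit vector $\vc\in\cK$ there is a unit vector $\vo\in\cH$ such that
\begin{align}\label{eq:key}
\int\frac{\mathrm{d}\mu_{\vr,\vo,\sigma}(\lambda)}{t+\lambda}\ \le\ \int\frac{\mathrm{d}\mu_{\vz,\vc,\tau}(\lambda)}{t+\lambda}
\qquad\text{for all }t>0,
\end{align}
and such that $\vr\in[\cM\vo]$ if $\vz\in[\cN\vc]$.
\end{proposition}

\begin{proof}
Take a dilation $(\cL,\tilde\pi,T)$ of $\cE$. The vectors $T\vr$ and $\vz$ implement the same functional, so $\tilde\pi(a)T\vr\mapsto a\vz$ extends to a partial isometry $U:\cL\to\cK$ with initial space $[\tilde\pi(\cN)T\vr]$ that intertwines the two representations of $\cN$. The contraction $C=UT$ satisfies $C^\dagger\vz=\vr$.

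Let $\cX$ be the weakly closed span of $\tilde\pi(\cN)\,T\,\pi(\cM)$. Multiplication is separately weakly continuous and $T^\dagger\tilde\pi(\cN)T\subset\pi(\cM)$, so $\cX^\dagger\cX\subset\pi(\cM)$ and $\cX\pi(\cM)\subset\cX$. As $U^\dagger\vc\in[\cX\vr]$, Lemma~\ref{lem:polar} gives a contraction $W\in\cX$ and a unit vector $\vo\in\cH$ with
\[
U^\dagger\vc=W\vo .
\]
For $a\in\cN$, the operator $X=W^\dagger\tilde\pi(a)T$ lies in $\pi(\cM)$. It satisfies $X^\dagger X\le\pi(\cE(a^\dagger a))$ and $X^\dagger\vo=T^\dagger\tilde\pi(a)^\dagger U^\dagger\vc=C^\dagger a^\dagger\vc$. By~\eqref{eq:lift} there is thus an element $x_a\in\cM$ with
\begin{align}\label{eq:transport}
\sigma(x_a^\dagger x_a)\le\tau(a^\dagger a)\qquad\text{and}\qquad x_a^\dagger\vo=C^\dagger a^\dagger\vc .
\end{align}
In particular $C^\dagger[\cN\vc]\subset[\cM\vo]$. Since $C^\dagger\vz=\vr$, this proves the last claim.

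Now let $\ve\in\cH_\sigma^*$, with constant $c$. Then $C\ve\in\cK_\tau^*$, because
\[
\|aC\ve\|^2\le\|\tilde\pi(a)T\ve\|^2=\Scp{\ve}{\cE(a^\dagger a)\ve}\le c\,\tau(a^\dagger a).
\]
By~\eqref{eq:transport} we have $\Scp{\vc}{aC\ve}=\Scp{\vo}{x_a\ve}$, and $\sigma(x_a^\dagger x_a)\le1$ whenever $\tau(a^\dagger a)\le1$. Hence~\eqref{eq:form} gives $q_{\vc,\tau}(C\ve)\le q_{\vo,\sigma}(\ve)$, and therefore
\[
2\re\Scp{\vr}{\ve}-t\|\ve\|^2-q_{\vo,\sigma}(\ve)
\ \le\ 2\re\Scp{\vz}{C\ve}-t\|C\ve\|^2-q_{\vc,\tau}(C\ve).
\]
Taking the supremum over $\ve$ and using~\eqref{eq:variational} on both sides, we obtain~\eqref{eq:key}.
\end{proof}

\begin{finite}
The adjoint $C^\dagger$ is Petz' contraction $a\vz\mapsto\cE(a)\vr$. If $\vc=y\vz$ for some $y\in\cN$, the ordinary polar decomposition of $\tilde\pi(y)T$ can replace Lemma~\ref{lem:polar}, and it gives $\vo=\cE(y^\dagger y)^{1/2}\vr$. For matrices with $D_\zeta=D_{\cE_*(\rho)}$ invertible, every $\vc$ has this form, and
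\[
\vo^\dagger\vo=D_\rho^{1/2}\,\cE\big(D_\zeta^{-1/2}\vc^\dagger\vc\,D_\zeta^{-1/2}\big)\,D_\rho^{1/2}
\]
is the recovered state used in~\cite{Wilde,Li}. In infinite dimensions $\cN\vz$ is usually not closed. Lemma~\ref{lem:polar} reaches the remaining vectors without any continuity of the spatial derivative in $\vc$.
\end{finite}

\subsection{Comparison of norms}

\begin{theorem}\label{thm:norms}
In the setting above,
\begin{align}
\|\vz\|_{p,\tau}\le\|\vr\|_{p,\sigma}\quad\text{for }2\le p\le\infty,
\qquad
\|\vz\|_{p,\tau}\ge\|\vr\|_{p,\sigma}\quad\text{for }1\le p\le2 .
\end{align}
\end{theorem}

\begin{proof}
Given a unit vector $\vc\in\cK$, choose $\vo$ by Proposition~\ref{prop:resolvent}. The measures $\mu=\mu_{\vr,\vo,\sigma}$ and $\nu=\mu_{\vz,\vc,\tau}$ have the same total mass $\rho(1)$. For $0<r<1$ and all $\lambda\in[0,\infty]$,
\[
\lambda^{r}=\frac{\sin\pi r}{\pi}\int_0^\infty\Big(1-\frac{t}{t+\lambda}\Big)t^{r-1}\dd t,
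\qquad
\lambda^{-r}=\frac{\sin\pi r}{\pi}\int_0^\infty\frac{t^{-r}}{t+\lambda}\dd t .
\]
For $r=1$ we use instead the increasing limits $\lambda=\lim_{t\uparrow\infty}t\big(1-\frac{t}{t+\lambda}\big)$ and $\lambda^{-1}=\lim_{t\downarrow0}\frac1{t+\lambda}$. By Tonelli's theorem and monotone convergence, \eqref{eq:key} implies
\[
\int\lambda^{r}\dd\nu\le\int\lambda^{r}\dd\mu
\qquad\text{and}\qquad
\int\lambda^{-r}\dd\nu\ge\int\lambda^{-r}\dd\mu,\qquad 0<r\le1 .
\]
We compare with~\eqref{eq:moments} for $r=|1-\frac2p|$. If $p>2$, the first inequality gives $\int\lambda^r\dd\nu\le\|\vr\|_{p,\sigma}^2$, and we take the supremum over $\vc$. If $p<2$ and $\vz\in[\cN\vc]$, then $\vr\in[\cM\vo]$. The second inequality therefore gives $\int\lambda^{-r}\dd\nu\ge\|\vr\|^2_{p,\sigma}$, and we take the infimum over such $\vc$.

For $p=2$, multiply~\eqref{eq:key} by $t$ and let $t\to\infty$ to get $\|P_\sigma\vr\|\le\|P_\tau\vz\|$. This is the claim for the range $[1,2]$. It also shows that $\rho\ll\sigma$ implies $\cE_*(\rho)\ll\tau$, in which case both norms equal $\|\vr\|$. This is the claim for the range $[2,\infty]$.
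\end{proof}

Take $\cE$ to be the identity and apply the theorem in both directions. It follows that $\|\vr\|_{p,\sigma}$ depends only on the functional $\rho$, and not on the representation or the implementing vector. This recovers~\cite[Lem.~3]{BST} and allows us to write $\|\rho\|_{p,\sigma}$.

\section{R\'enyi divergences}\label{sec:div}

\subsection{Definition}

\begin{definition}[{\cite[Def.~7]{BST}}]
For $\rho\in\cS(\cM)$, $\sigma\in\cP(\cM)$ and $\alpha\in[\frac12,1)\cup(1,\infty)$, the Araki--Masuda divergence is
\begin{align}\label{eq:divergence}
D_\alpha(\rho\|\sigma):=\frac{2\alpha}{\alpha-1}\log\|\rho\|_{2\alpha,\sigma},
\end{align}
and $D_\infty(\rho\|\sigma):=\lim_{\alpha\to\infty}D_\alpha(\rho\|\sigma)$.
\end{definition}

The limit exists because $D_\alpha$ is nondecreasing in $\alpha$. Indeed, by~\eqref{eq:moments}, $D_\alpha$ is the supremum over the admissible $\vo$ of $\frac1s\log\int\lambda^s\dd\mu_{\vr,\vo,\sigma}$, where $s=1-\frac1\alpha$. This is the logarithm of a power mean with respect to a probability measure, so it is nondecreasing in $s$. The set of admissible $\vo$ only grows as $s$ passes zero.

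\begin{finite}
For matrices, $\|\rho\|_{p,\sigma}$ is the Schatten $p$-norm of $D_\sigma^{1/p-1/2}D_\rho^{1/2}$, and~\eqref{eq:divergence} becomes the familiar expression
$\frac{1}{\alpha-1}\log\tr\big(D_\sigma^{\frac{1-\alpha}{2\alpha}}D_\rho D_\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha$.
\end{finite}

\subsection{The data-processing inequality}

We arrive at~\cite[Thm.~14]{BST}.

\begin{theorem}\label{thm:dpi}
Let $\cE:\cN\to\cM$ be a channel between arbitrary $W^*$-algebras, and let $\rho\in\cS(\cM)$ and $\sigma\in\cP(\cM)$. Then
\begin{align}\label{eq:dpi}
D_\alpha(\cE_*(\rho)\|\cE_*(\sigma))\le D_\alpha(\rho\|\sigma),
\qquad \alpha\in[\tfrac12,1)\cup(1,\infty].
\end{align}
Moreover, if $\cM\subset\cB(\cH)$ and $(\cL,\tilde\pi,T)$ is any dilation of $\cE$, then every $\bm\xi\in\cH$ satisfies
\begin{align}\label{eq:dpivector}
\begin{aligned}
\|T\bm\xi\|_{p,\cE_*(\sigma)}&\le\|\bm\xi\|_{p,\sigma}&&\text{for }2\le p\le\infty,\\
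\|T\bm\xi\|_{p,\cE_*(\sigma)}&\ge\|\bm\xi\|_{p,\sigma}&&\text{for }1\le p\le2 .
\end{aligned}
\end{align}
\end{theorem}

\begin{proof}
If $\bm\xi$ implements $\xi$, then $T\bm\xi$ implements $\cE_*(\xi)$, so~\eqref{eq:dpivector} is a special case of Theorem~\ref{thm:norms}. For finite $\alpha$, inequality~\eqref{eq:dpi} is Theorem~\ref{thm:norms} with $p=2\alpha$, since the prefactor in~\eqref{eq:divergence} is positive for $p>2$ and negative for $p<2$. The case $\alpha=\infty$ follows by taking the limit.
\end{proof}

\section{Scope of the method}\label{sec:scope}

The vector $\vo$ in Proposition~\ref{prop:resolvent} was constructed without reference to $\sigma$, $t$ or $p$. One choice therefore serves all reference functionals and all orders at once. Complete positivity enters through the dilation, which makes $W^\dagger\tilde\pi(a)T$ an element of the input algebra. Thus we obtain the theorem of~\cite{BST} in full, but not Jen\v{c}ov\'a's extension to positive maps~\cite{Jen1,Jen2}. The Riesz--Thorin and Araki--Lieb--Thirring theorems of~\cite{BST} are separate results, which we neither use nor reprove.

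\begin{thebibliography}{MDS+13}

\bibitem[AM82]{AM}
H.~Araki and T.~Masuda.
Positive cones and $L_p$-spaces for von Neumann algebras.
\emph{Publ. Res. Inst. Math. Sci.} \textbf{18}:339--411 (1982).

\bibitem[Bei13]{Bei}
S.~Beigi.
Sandwiched R\'enyi divergence satisfies data processing inequality.
\emph{J. Math. Phys.} \textbf{54}:122202 (2013).

\bibitem[BST18]{BST}
M.~Berta, V.~B. Scholz, and M.~Tomamichel.
R\'enyi divergences as weighted non-commutative vector valued $L_p$-spaces.
\emph{Ann. Henri Poincar\'e} \textbf{19}:1843--1867 (2018). arXiv:1608.05317.

\bibitem[Con80]{Connes}
A.~Connes.
On the spatial theory of von Neumann algebras.
\emph{J. Funct. Anal.} \textbf{35}:153--164 (1980).

\bibitem[FL13]{FL}
R.~L. Frank and E.~H. Lieb.
Monotonicity of a relative R\'enyi entropy.
\emph{J. Math. Phys.} \textbf{54}:122201 (2013).

\bibitem[GW21]{GW}
L.~Gao and M.~M. Wilde.
Recoverability for optimized quantum $f$-divergences.
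\emph{J. Phys. A} \textbf{54}:385302 (2021). arXiv:2008.01668.

\bibitem[Hia21]{Hiai}
F.~Hiai.
\emph{Quantum $f$-Divergences in von Neumann Algebras: Reversibility of Quantum Operations}.
Springer (2021).

\bibitem[Jen18]{Jen1}
A.~Jen\v{c}ov\'a.
R\'enyi relative entropies and noncommutative $L_p$-spaces.
\emph{Ann. Henri Poincar\'e} \textbf{19}:2513--2542 (2018). arXiv:1609.08462.

\bibitem[Jen21]{Jen2}
A.~Jen\v{c}ov\'a.
R\'enyi relative entropies and noncommutative $L_p$-spaces II.
\emph{Ann. Henri Poincar\'e} \textbf{22}:3235--3254 (2021). arXiv:1707.00047.

\bibitem[Kos86]{Kos}
H.~Kosaki.
Relative entropy of states: a variational expression.
\emph{J. Operator Theory} \textbf{16}:335--348 (1986).

\bibitem[Las18]{Las}
N.~Lashkari.
Constraining quantum fields using modular theory.
arXiv:1810.09306 (2018).

\bibitem[Li21]{Li}
H.~Li.
Monotonicity of optimized quantum $f$-divergence.
arXiv:2104.12890 (2021).

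\bibitem[MDS+13]{MDS}
M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr, and M.~Tomamichel.
On quantum R\'enyi entropies: a new generalization and some properties.
\emph{J. Math. Phys.} \textbf{54}:122203 (2013).

\bibitem[OP93]{OP}
M.~Ohya and D.~Petz.
\emph{Quantum Entropy and Its Use}.
Springer (1993).

\bibitem[Pet85]{Petz85}
D.~Petz.
Quasi-entropies for states of a von Neumann algebra.
\emph{Publ. Res. Inst. Math. Sci.} \textbf{21}:787--800 (1985).

\bibitem[Pet86]{Petz86}
D.~Petz.
Quasi-entropies for finite quantum systems.
\emph{Rep. Math. Phys.} \textbf{23}:57--65 (1986).

\bibitem[Sak58]{Sakai}
S.~Sakai.
On linear functionals of $W^*$-algebras.
\emph{Proc. Japan Acad.} \textbf{34}:571--574 (1958).

\bibitem[Sti55]{Sti}
W.~F. Stinespring.
Positive functions on $C^*$-algebras.
\emph{Proc. Amer. Math. Soc.} \textbf{6}:211--216 (1955).

\bibitem[Uhl76]{Uhl76}
A.~Uhlmann.
The ``transition probability'' in the state space of a $*$-algebra.
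\emph{Rep. Math. Phys.} \textbf{9}:273--279 (1976).

\bibitem[Uhl77]{Uhl77}
A.~Uhlmann.
Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory.
\emph{Commun. Math. Phys.} \textbf{54}:21--32 (1977).

\bibitem[Wil18]{Wilde}
M.~M. Wilde.
Optimized quantum $f$-divergences and data processing.
\emph{J. Phys. A} \textbf{51}:374002 (2018). arXiv:1710.10252.

\bibitem[WWY14]{WWY}
M.~M. Wilde, A.~Winter, and D.~Yang.
Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy.
\emph{Commun. Math. Phys.} \textbf{331}:593--622 (2014).

\end{thebibliography}

\end{document}
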